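# A short proof of the non-quasianalyticity of the quantum logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marmi and Sauzin answered a question of Herman by studying the fundamental solution of the cohomological equation at the points of the unit circle given by quadratic irrationals. They showed that its Borel transform has a rectangle as natural boundary, and that no quasianalytic Carleman class with non-decreasing weights contains it. We give a short, self-contained proof of this theorem in a stronger form. The natural boundary is obtained at every point of constant type. Non-quasianalyticity is obtained at every point that is not a root of unity, for arbitrary weights. We add brief proofs of the monogenic dependence on the parameter and of the formula for the Borel transform at resonances.

**Contents**

1. Introduction
2. Monogenic regularity and Gevrey asymptotics
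3. Carleman classes at irrational points
4. The Borel transform at resonances
5. Conclusions

Appendix: A.1 A gap lemma. A.2 Continued fractions.

## 1. Introduction

**1.1** Given a holomorphic germ $g(z)=\sum_{D\ge1}g_Dz^D$, the cohomological equation $f(qz)-f(z)=g(z)$ is solved by $f_g(q,z)=\sum g_Dz^D/(q^D-1)$. The choice $g=\delta:=z/(1-z)$ gives the fundamental solution, or quantum logarithm,
$$f(q,z)=\sum_{D\ge1}\frac{z^D}{q^D-1}.$$
Let $B_r$ be the space of bounded holomorphic functions on $\{|z|<r\}$ that vanish at $0$, with the supremum norm. For $0<r<1$, we view $f$ as a $B_r$-valued holomorphic function of $q$ on $\mathbb D=\{|q|<1\}$ and on $\mathbb E=\{|q|>1\}$.

**1.2** Regularity in $q$ across the unit circle was studied by Arnol'd [Ar] and Herman [He]. Herman expected that the solution belongs to no quasianalytic class. Marmi and Sauzin confirmed this at quadratic irrationals in Theorem 3.4 of [MS1], which is the theorem reproved here. (Numbers refer to the arXiv version.)

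We know of no other proof of it. The paper [MS2] establishes a different uniqueness property, from sets of positive length. Garay and van Straten [GS] construct flat sums of polar parts at Diophantine points; that construction concerns the ambient spaces and not $f$ itself.

**1.3** Let $\mathcal R$ be the set of roots of unity and $m=m(\Lambda)$ the order of $\Lambda\in\mathcal R$. At most $m$ roots have order $m$. Summing the identities
$$\frac1{q^D-1}=\frac1D\sum_{\Lambda^D=1}\frac{\Lambda}{q-\Lambda}\tag{1.1}$$
against $z^D$ gives, for $|q|\ne1$ and $|z|<1$, the decomposition used in [MS1]:
$$f(q,z)=\sum_{\Lambda\in\mathcal R}\frac{\Lambda L_m(z)}{q-\Lambda},\qquad L_m(z)=\sum_{m\mid D}\frac{z^D}D,\qquad |L_m(z)|\le\frac{|z|^m}{m(1-|z|)}.\tag{1.2}$$

We say that a family $(a_\Lambda)$ in a Banach space $B$ has *rate* $r\in\,]0,1[$ if $\|a_\Lambda\|=O(r^m/m)$. We then put $S_a(q)=\sum a_\Lambda/(q-\Lambda)$.

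Thus $f$ is such a series, of rate $r$ in $B_r$. So is the solution operator $g\mapsto f_g$ from $B_{r_1}$ to $B_{r_2}$, for $r_2<r_1$. Its coefficients are the operators $g\mapsto\Lambda\sum_{m\mid D}g_Dz^D/D$, which have rate $r_2/r_1$ by Cauchy's inequalities.

**1.4** The proof in [MS1] first works in the variable $\log q$, and then returns to $q$ by composition-convolution in the Borel plane. It rests on a detailed study of the values of a binary quadratic form and on the periodicity of the continued fraction (Sections 3.4 and 3.5 and Appendices A.4 and A.5 there). We stay in the variable $q$ and use two observations instead.

* The coefficient of $z^D$ in $f$ is the rational function $1/(q^D-1)$. When $D$ is the denominator of a convergent, one pole dominates its Taylor coefficients. This bounds every weight of a Carleman class from below.
* Distinct fractions $p/m$ and $p'/m'$ are at least $1/(mm')$ apart. This alone makes the relevant part of the Borel transform a series with Hadamard gaps.

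From [MS1] we keep the decomposition (1.2), the separation of left and right approximations, and the expansion of the Borel transform in hyperbolic cosines.

**1.5** The main theorem is Theorem 3.1. Its proof consists of Lemma 2.1, Section 3 and Lemma A.1, and it imports only the textbook facts listed in A.2. Sections 2.1 and 4 are independent complements. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Monogenic regularity and Gevrey asymptotics

This section contains the upper estimates. They follow from normal convergence of $S_a$, as in [MS1, Sections 2.4 and 4.1].

### 2.1 Monogenic regularity

Fix $\sigma,\gamma,\mu,d>0$. Let $Y$ be the set of irrationals $y$ whose convergent denominators satisfy $m_{k+1}\le\gamma^{-1}e^{\sigma m_k}$ for all $k\ge0$. Put
$$K=\{e^{2\pi ix}:\ \mu\,|\operatorname{Re}x-y|\le|\operatorname{Im}x|\le d\ \text{ for some }y\in Y\}.$$
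The compact sets $K_j$ of [MS1] are of this form, with $\gamma=\gamma_j\downarrow0$. A function is *monogenic* if it is $\mathcal C^1$-holomorphic on each $K_j$, that is, $\mathcal C^1$ in Whitney's sense with a complex-linear derivative.

**Theorem 2.1.** *If $a$ has rate $r<e^{-2\sigma}$, then $S_a$ is $\mathcal C^1$-holomorphic on $K$. In particular, the solution operator is monogenic when $r_2<r_1e^{-2\sigma}$.*

This is [MS1, Theorem 2.2], where the threshold is $e^{-3\sigma}$.

*Proof.* By A.2, we have $|y-p/m|\ge c\,e^{-\sigma m}/m$ for every $y\in Y$ and every reduced fraction $p/m$. Let $q=e^{2\pi ix}\in K$, with associated point $y$. Write $\Lambda=e^{2\pi ip/m}$ with $|\operatorname{Re}x-p/m|\le\frac12$. Then
$$|y-p/m|\le(1+1/\mu)\,|x-p/m|\le C|q-\Lambda|.$$
Hence $S_a$ converges normally on $K$, and
$$T(q,q')=-\sum_\Lambda\frac{a_\Lambda}{(q-\Lambda)(q'-\Lambda)}$$
converges normally on $K\times K$. Since $T$ is continuous and $S_a(q')-S_a(q)=(q'-q)\,T(q,q')$, the theorem follows, with derivative $T(q,q)$. ∎

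### 2.2 Carleman and Gevrey classes

Let $|\lambda|=1$ and $Q=q-\lambda$, and let $\{M_n\}$ be a sequence of positive numbers.

**Definition 2.1.** A $B$-valued function $\varphi$ belongs to $\mathcal C^-(\lambda,\{M_n\},B)$ if it is holomorphic in an open disk $\Delta\subset\mathbb D$ tangent to the unit circle at $\lambda$, and there are $A_n\in B$ and $c_0,c_1>0$ such that
$$\Big\|\varphi(q)-\sum_{n<N}A_nQ^n\Big\|\le c_0c_1^NM_N|Q|^N\qquad(q\in\Delta,\ N\ge0).\tag{2.1}$$
The class $\mathcal C^+$ is defined in the same way with $\Delta\subset\mathbb E$. A class is *quasianalytic* if the series $\sum A_nQ^n$ determines $\varphi$.

For $M_n=\Gamma(1+\tau n)$ we write $\mathcal G^\pm_\tau(\lambda,B)$. The class $\mathcal G_\tau(\lambda,B)$ consists of the functions that lie in both, with the same series.

Dividing (2.1) by $|Q|^N$ and letting $q\to\lambda$ gives
$$\|A_N\|\le c_0c_1^NM_N.\tag{2.2}$$

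**Lemma 2.1.** *Let $a$ have rate $r<1$. Suppose that $|\Lambda-\lambda|\ge c\,m^{-\tau}$ for all $\Lambda\in\mathcal R\setminus\{\lambda\}$. Then $\sum_{\Lambda\ne\lambda}a_\Lambda/(q-\Lambda)$ belongs to $\mathcal G_\tau(\lambda,B)$, with*
$$A_n=-\sum_{\Lambda\neq\lambda}a_\Lambda(\Lambda-\lambda)^{-n-1}.$$

*Proof.* Put $w=\Lambda-\lambda$. Take the disks of radius $\frac12$ centred at $\rho\lambda$, with $\rho=\frac12$ or $\frac32$. Since $|\Lambda-\rho\lambda|^2=\frac14+\rho|w|^2$, we have $|q-\Lambda|\ge|w|^2/4$ in these disks. By the identity
$$\frac1{q-\Lambda}=-\sum_{n<N}\frac{Q^n}{w^{n+1}}+\frac{Q^N}{w^N(q-\Lambda)},$$
the remainder of order $N$ is at most $C^{N+1}|Q|^N\sum_m r^m m^{\tau(N+2)}$. Write $r=e^{-2s}$ and use $(sm)^{\tau N}e^{-sm}\le\Gamma(1+\tau N)$. What remains is the convergent sum $\sum m^{2\tau}e^{-sm}$. ∎

## 3. Carleman classes at irrational points

In this section $0<r<1$ and $\lambda=e^{2\pi i\alpha}$, with $\alpha$ irrational. We state the main theorem and then prove its parts in the order (c), (a), (b).

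### 3.1 Statement of the main theorem

The number $\alpha$ is of *constant type* if $|\alpha-p/m|\ge\gamma/m^2$ for some $\gamma>0$ and all fractions $p/m$. Quadratic irrationals are of constant type.

For such $\alpha$ we have $|\Lambda-\lambda|\ge4\gamma/m^2$. So Lemma 2.1 gives $f\in\mathcal G_2(\lambda,B_r)$, with expansion $\sum F_nQ^n$, where
$$F_n(z)=\sum_{\Lambda}\frac{c_\Lambda(z)}{(\Lambda-\lambda)^{n}},\qquad c_\Lambda(z)=-\frac{\Lambda L_m(z)}{\Lambda-\lambda}.\tag{3.1}$$

**Definition 3.1.** For $\alpha$ of constant type, define $\kappa_\pm>0$ by
$$\kappa_\pm^2=\liminf_{m\to\infty,\ \pm(p/m-\alpha)>0}m^2\,|p/m-\alpha|.$$
Put $\zeta=(2\pi i\lambda)^{-1/2}\xi$ and, for $|z|<1$,
$$\mathrm{REC}(z)=\Big\{\xi:\ |\operatorname{Re}\zeta|<\kappa_+\log\tfrac1{|z|},\quad|\operatorname{Im}\zeta|<\kappa_-\log\tfrac1{|z|}\Big\},$$
with $\mathrm{REC}(0)=\mathbb C$.

Restricting to reduced fractions does not change $\kappa_\pm$. The convergents show that $\kappa_\pm\le1$.

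**Theorem 3.1.**

*(a) If $\alpha$ is of constant type, the Borel transform*
$$\hat F(\xi,z)=\sum_{n\ge0}F_n(z)\frac{\xi^{2n}}{(2n)!}$$
*converges near the origin and extends holomorphically to $\{(\xi,z):|z|<1,\ \xi\in\mathrm{REC}(z)\}$.*

*(b) If $\alpha$ is of constant type and $0<|z|<1$, then $\partial\,\mathrm{REC}(z)$ is a natural boundary for $\hat F(\cdot,z)$.*

*(c) Let $\alpha$ be any irrational and $\{M_n\}$ any positive sequence. If $f$ belongs to $\mathcal C^-(\lambda,\{M_n\},B_r)$ or to $\mathcal C^+(\lambda,\{M_n\},B_r)$, then neither class is quasianalytic. If moreover $\alpha$ is of constant type, then $\mathcal C^\pm(\lambda,\{M_n\},B_r)\supset\mathcal G_2^\pm(\lambda,B_r)$.*

Theorem 3.4 of [MS1] is the case where $\alpha$ is quadratic and $\{M_n\}$ is non-decreasing.

### 3.2 Proof of Part (c)

Let $p_k/m_k$ be the convergents of $\alpha$, with $m_0=1$. For $n\ge1$, put
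$$b_n=m_km_{k+1}\qquad\text{when } m_k\le n<m_{k+1}.$$
This sequence is non-decreasing, and
$$\sum_{n\ge1}\frac1{b_n}=\sum_{k\ge0}\Big(\frac1{m_k}-\frac1{m_{k+1}}\Big)=1.\tag{3.2}$$

**Lemma 3.1.** *If $f$ satisfies (2.1) in $B_r$, then $\|A_n\|\ge\frac1{4\pi}\big(\frac{rb_n}{2\pi}\big)^n$ for all $n\ge4$.*

*Proof.* Let $m_k\le n<m_{k+1}$ and $D=m_k$. Taking the coefficient of $z^D$ is a linear form of norm at most $r^{-D}$ on $B_r$. It sends $f$ to $1/(q^D-1)$, which is holomorphic at $\lambda$. It therefore sends $A_n$ to the $n$-th Taylor coefficient of this function at $\lambda$. By (1.1),
$$\|A_n\|\ge\frac{r^D}{D}\,\Big|\sum_{\Lambda^D=1}\frac{\Lambda}{(\Lambda-\lambda)^{n+1}}\Big|.$$

The root $\Lambda_0=e^{2\pi ip_k/m_k}$ lies at a distance $d\le2\pi/b_n$ from $\lambda$. Any other $D$-th root of unity satisfies
$$|\Lambda-\Lambda_0|\ge\frac4D=\frac{4m_{k+1}}{b_n}\ge\frac{20}{b_n}>3d,$$
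and hence $|\Lambda-\lambda|\ge2d$. There are fewer than $n$ such roots, so the sum has modulus at least $(1-n2^{-n-1})\,d^{-n-1}\ge\frac12d^{-n-1}$. Thus
$$\|A_n\|\ge\frac{r^D}{2D}\Big(\frac{b_n}{2\pi}\Big)^{n+1}.$$
The lemma follows because $D\le n$ and $D\le b_n$. ∎

Suppose now that $f$ lies in one of the two classes. By Lemma 3.1 and (2.2), there is $c>0$ such that
$$M_n\ge(c\,b_n)^n\qquad\text{for all }n\ge1.\tag{3.3}$$

We now use the classical product construction behind the easy half of Carleman's criterion [Ca]. Set
$$\Phi^\pm(q)=\prod_{n\ge1}\Big(1\pm\frac{\lambda}{b_nQ}\Big)^{-1}.$$
On a tangent disk contained in $\mathbb E$ (sign $+$) or in $\mathbb D$ (sign $-$), we have $\operatorname{Re}(\pm\lambda/Q)>0$. By (3.2), $\Phi^\pm$ is holomorphic and nowhere zero there. Its $n$-th factor has modulus at most $\min(1,b_n|Q|)$. Hence $|\Phi^\pm|\le1$ and, for $N\ge1$,
$$|\Phi^\pm(q)|\le b_1\cdots b_N|Q|^N\le(b_N|Q|)^N\le c^{-N}M_N|Q|^N.$$
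So $z\,\Phi^\pm(q)$ is a nonzero element of $\mathcal C^\pm(\lambda,\{M_n\},B_r)$ whose expansion vanishes.

If $\alpha$ is of constant type, A.2 gives $m_k>\gamma m_{k+1}$, so $b_n>\gamma n^2$. Then (3.3) yields $M_n\ge c^n(2n)!$ for $n\ge1$, which proves the last assertion. ∎

### 3.3 Proof of Part (a)

From now on $\alpha$ is of constant type. Write each $\Lambda\in\mathcal R$ as $\lambda e^{2\pi ix}$ with $0<|x|<\frac12$. Then $x=p/m-\alpha$ for a reduced fraction $p/m$. Split $\mathcal R$ into $\mathcal R^+$ and $\mathcal R^-$ according to the sign of $x$, and put $t_\Lambda=|x|^{-1/2}$. By Definition 3.1,
$$\kappa_\pm=\liminf_{\Lambda\in\mathcal R^\pm}\ m/t_\Lambda .$$

For $\Lambda\in\mathcal R^\pm$, let $\omega_\Lambda$ be the square root with non-negative real part of
$$\pm\frac{2\pi i\lambda}{\Lambda-\lambda}=\pm(\pi\cot\pi x-\pi i)=t_\Lambda^2+O(1).$$
Then $\omega_\Lambda=t_\Lambda+O(1)$.

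**Lemma 3.2.** *Let $\mathcal A\subset\mathcal R$ and $\kappa>0$ satisfy $\liminf_{\mathcal A}m/t_\Lambda\ge\kappa$. Then*
$$G_{\mathcal A}(\zeta,z)=\sum_{\Lambda\in\mathcal A}c_\Lambda(z)\,e^{\omega_\Lambda\zeta}$$
*converges normally on compact subsets of $\{|z|<1,\ \operatorname{Re}\zeta<\kappa\log\frac1{|z|}\}$.*

*Proof.* On such a compact set, $|z|\exp(\max(\operatorname{Re}\zeta,0)/\kappa')\le\theta$ for some $\kappa'\in\,]0,\kappa[$ and $\theta<1$. On the same set, $|c_\Lambda(z)|\le Cm|z|^m$ and $|e^{\omega_\Lambda\zeta}|\le Ce^{t_\Lambda\operatorname{Re}\zeta}$. Since $t_\Lambda\le m/\kappa'$ with finitely many exceptions, the general term is $O(m\theta^m)$. ∎

Write $G^\pm=G_{\mathcal R^\pm}$. We claim that
$$\hat F(\xi,z)=\tfrac12\big[G^+(\zeta,z)+G^+(-\zeta,z)+G^-(i\zeta,z)+G^-(-i\zeta,z)\big].\tag{3.4}$$
By Lemma 3.2, the right-hand side is holomorphic on the set described in (a), and it may be differentiated term by term. The contribution of $\Lambda\in\mathcal R^\pm$ is
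$$c_\Lambda\sum_{n\ge0}\frac{(\pm\omega_\Lambda^2\zeta^2)^n}{(2n)!}=\sum_{n\ge0}\frac{c_\Lambda}{(\Lambda-\lambda)^n}\,\frac{\xi^{2n}}{(2n)!}.$$
By (3.1), the Taylor series of the right-hand side is therefore $\hat F$. ∎

### 3.4 Proof of Part (b)

Fix $z$ with $0<|z|<1$, and put $\ell=\log\frac1{|z|}$. The rectangle is the intersection of the four half-planes on which the four terms of (3.4) converge. At an interior point of a side, three of the terms are holomorphic. Singular points form a closed set, so the corners need no separate argument. It thus suffices to prove that every point of the line $\operatorname{Re}\zeta=\kappa_\pm\ell$ is singular for $G^\pm(\cdot,z)$.

Let $\mathcal A=\{\Lambda\in\mathcal R^\pm:\ m<2t_\Lambda\}$. Since $\kappa_\pm\le1$, this set is infinite and $\liminf_{\mathcal A}m/t_\Lambda=\kappa_\pm$. By Lemma 3.2, the terms of $G^\pm$ outside $\mathcal A$ have a holomorphic sum on the larger half-plane $\operatorname{Re}\zeta<2\ell$. We may therefore replace $G^\pm$ by $G_{\mathcal A}$.

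Take two distinct elements of $\mathcal A$, with parameters $t<t'$ and orders $m,m'$. They come from distinct fractions on the same side of $\alpha$, so
$$\frac1{t^2}-\frac1{t'^2}\ \ge\ \frac1{mm'}\ >\ \frac1{4tt'}.$$
Thus $t'/t-t/t'>\frac14$, which forces $t'>\frac98t$. The numbers $t_\Lambda$, $\Lambda\in\mathcal A$, therefore form a sequence with Hadamard gaps.

Finally, $L_m(z)\sim z^m/m$ and $4\gamma/m^2\le|\Lambda-\lambda|\le2$. Hence $\log|c_\Lambda(z)|=-m\ell+O(\log m)$, and
$$\limsup_{\Lambda\in\mathcal A}\ t_\Lambda^{-1}\log|c_\Lambda(z)|=-\kappa_\pm\ell .$$
Lemma A.1 now applies to $G_{\mathcal A}$. This completes the proof of Theorem 3.1. ∎

## 4. The Borel transform at resonances

Let $\Lambda_0=e^{2\pi ip/m}$ be a root of unity of order $m$, and let $g\in B_{r_1}$ and $r_2<r_1$. Since $|\Lambda-\Lambda_0|\ge4/(m\,m(\Lambda))$ for $\Lambda\ne\Lambda_0$, Lemma 2.1 applies with $\tau=1$. It gives $(q-\Lambda_0)f_g\in\mathcal G_1(\Lambda_0,B_{r_2})$, as in [MS1, Theorem 4.1]. This class is quasianalytic by Carleman's criterion [Ca].

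In particular, there is an expansion $\eta f_g(\Lambda_0e^\eta,z)\sim\sum\Psi_n(z)\eta^n$ as $\eta\to0$ along the real axis. Put $\hat\Psi^g=\sum\Psi_{n+1}\xi^n/n!$.

The next statement is [MS1, Theorem 4.3]. Our proof applies two known devices: the Bernoulli expansion at a root of unity (see [GZ]), and the Fourier series of the Bernoulli polynomials (used at $q=1$ in [AM]).

**Theorem 4.1.** *For $|z|\,e^{m|\operatorname{Im}\xi|/2\pi}<r_1$,*
$$\hat\Psi^g(\xi,z)=\sum_{k=0}^{m-1}\Big[\Big(\frac km-\frac12\Big)g(\Lambda_0^kz)-\sum_{a\in\mathbb Z\setminus\{0\}}\frac{e^{2\pi iak/m}}{2\pi ia}\Big(g\big(\Lambda_0^kz\,e^{\frac{m\xi}{2\pi ia}}\big)-g(\Lambda_0^kz)\Big)\Big].$$
*For $g=\delta$ and $0<|z|<1$, this function is meromorphic in $\xi\in\mathbb C$. Its poles are simple and lie at the points*
$$\xi_{a,b}=\frac{2\pi a}m\Big(-i\log z+\frac{2\pi b}m\Big),\qquad a\in\mathbb Z\setminus\{0\},\ b\in\mathbb Z.$$
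*The residue at $\xi_{a,b}$ is $\frac1me^{2\pi iak/m}$, where $kp\equiv b \pmod m$. The function is $O(1+|\xi|)$ on every line through $0$ that avoids the poles.*

*Proof.* The terms of the series are locally uniformly $O(a^{-2})$. So it is enough to compare coefficients of $z^D$, that is, to treat $g=z^D$. With the Bernoulli polynomials $\mathsf B_n$,
$$\frac{\eta}{\Lambda_0^De^{D\eta}-1}=\sum_{k=0}^{m-1}\Lambda_0^{kD}\frac{\eta\,e^{kD\eta}}{e^{mD\eta}-1}=\sum_{k=0}^{m-1}\Lambda_0^{kD}\sum_{n\ge0}\mathsf B_n\Big(\frac km\Big)(mD)^{n-1}\frac{\eta^n}{n!}.$$
Insert $\mathsf B_1(x)=x-\frac12$ and, for $n\ge2$ and $0\le x\le1$, the Fourier series $\mathsf B_n(x)/n!=-\sum_{a\ne0}e^{2\pi iax}(2\pi ia)^{-n}$. In the Borel transform, the sum over $n$ is then an exponential series, and this gives the formula.

Now let $g=\delta$. For $\xi$ in a fixed disk, the terms with $|a|$ large are holomorphic and $O(a^{-2})$. This proves meromorphy. The poles and residues are read off from $\varphi(s)=e^s/(1-e^s)$, which has simple poles of residue $-1$ on $2\pi i\mathbb Z$.

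Let $\xi$ run over a line through $0$ that avoids the poles. For fixed $k$, the points $\log z+2\pi ikp/m+m\xi/(2\pi ia)$ lie on a single line, independent of $a$. That line misses $2\pi i\mathbb Z$, so $\varphi'$ is bounded on it. The term of index $a$ is therefore $O(|\xi|/a^2)$. ∎

*Remark 4.1.* The arXiv version of [MS1] prints these residues with the opposite sign. The sign above follows from the displayed formula, which agrees with the one given there.

## 5. Conclusions

Herman's question for the Carleman classes of Definition 2.1 now has an answer at every point $\lambda$ of the unit circle. If $\lambda$ is a root of unity, $(q-\lambda)f$ lies in the quasianalytic class $\mathcal G_1$. Otherwise $f$ lies in no quasianalytic class. At points of constant type, $\mathcal G_2^\pm$ is the smallest Carleman class containing $f$ on the corresponding side of the circle.

We have bypassed the intermediate Theorem 3.5 of [MS1], and we do not reprove its description of the blow-up at particular boundary points. Nor do we revisit that memoir's results on general monogenic functions, its Theorems 4.2 and 4.4, or its applications.

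## Appendix

### A.1 A gap lemma

The following is a form of Hadamard's gap theorem [Ha]; for Dirichlet series, see [CL]. We claim no novelty for it. We give a proof because our exponents are not real.

**Lemma A.1.** *Let $t_j>0$ satisfy $t_{j+1}\ge\theta t_j$ with $\theta>1$, and let $\omega_j\in\mathbb C$ satisfy $|\omega_j-t_j|\le C_0$. Suppose that $\limsup t_j^{-1}\log|c_j|=-\sigma$ is finite. Then $G(\zeta)=\sum c_je^{\omega_j\zeta}$ is holomorphic for $\operatorname{Re}\zeta<\sigma$, and every point of the line $\operatorname{Re}\zeta=\sigma$ is singular.*

*Proof.* Convergence is clear. Let $\zeta_0$ be a point of the line. Replacing $c_j$ by $c_je^{\omega_j\zeta_0}$, we may assume that $\sigma=0$ and $\zeta_0=0$. If $0$ were regular, the Taylor series of $G$ at $-1$ would have radius of convergence greater than $1$. Its $k$-th coefficient is
$$\sum_jT_{j,k},\qquad T_{j,k}=c_je^{-\omega_j}\frac{\omega_j^k}{k!}.$$
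Let $p\to\infty$ along a subsequence on which $\log|c_p|=o(t_p)$, and take $k=\lfloor t_p\rfloor$. Stirling's formula gives $|T_{p,k}|=e^{o(k)}$.

For $j\neq p$, put $u_j=(t_j+C_0)/k$. Once $p$ is large, the gap condition places all these numbers outside $I=[\theta^{-1/2},\theta^{1/2}]$. Let $0<\varepsilon<\frac12$. From $|c_j|\le C_\varepsilon e^{\varepsilon t_j}$ and $k!\ge(k/e)^k$ we get
$$|T_{j,k}|\le C'_\varepsilon\,e^{-\varepsilon t_j}\,\phi_\varepsilon(u_j)^k,\qquad\phi_\varepsilon(u)=u\,e^{1-(1-2\varepsilon)u}.$$
The function $\phi_\varepsilon$ increases up to $u=1/(1-2\varepsilon)$ and decreases afterwards. Moreover $\phi_0<1$ at both ends of $I$. So for a small fixed $\varepsilon$, there is $\rho<1$ with $\phi_\varepsilon\le\rho$ on $]0,\infty[\,\setminus I$.

It follows that $\sum_{j\ne p}|T_{j,k}|=O(\rho^k)$. The $k$-th Taylor coefficient thus has modulus $e^{o(k)}$ along our subsequence. The radius of convergence is at most $1$, so $0$ is singular. ∎

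### A.2 Continued fractions

We use the following standard facts [HW, Chapters X and XI]. The convergents $p_k/m_k$ of an irrational $\alpha$ lie alternately on either side of it. They satisfy $1=m_0\le m_1<m_2<\cdots$ and
$$\frac1{2m_km_{k+1}}<\Big|\alpha-\frac{p_k}{m_k}\Big|<\frac1{m_km_{k+1}}.$$
A reduced fraction $p/m$ that is not a convergent satisfies $|\alpha-p/m|\ge1/(2m^2)$. This last fact is needed only in Section 2.1.
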